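\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm, enumerate, url}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Higher powers from disjoint blocks]
{Higher powers from disjoint blocks of consecutive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
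Combining arithmetic Kakeya sets with the Green--Tao theorem, we solve the
Erd\H{o}s--Graham problem on products of disjoint blocks of consecutive
integers for every exponent $k$, provided that the number of blocks is large.
For any prescribed lengths up to $L$, a fixed number
$r\geq(kL)^{C\log\log(kL)}$ of blocks has a $k$-th power as its product
infinitely often. We also determine which multiples of a $k$-th power arise
from polynomial families, and show that every multiple arises infinitely
often once there are enough blocks.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Erd\H{o}s and Selfridge \cite{ES} states that a product of two or
more consecutive positive integers is never a perfect power. Erd\H{o}s and
Graham \cite{EG} asked whether a product of $r$ disjoint blocks of consecutive
integers, with $r$ fixed and with fixed lengths at least four, is a square
only finitely often (see also \cite[Problem~363]{Bloom}). Ulas \cite{Ulas}
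found infinitely many squares from blocks of length four when $r=4$ or
$r\geq6$, and conjectured that every length behaves in this way for large
$r$. Bauer and Bennett \cite{BB} added the cases $r=3$ and $r=5$, and Bennett
and van Luijk \cite{BvL} treated length five for $r\geq5$. Examples with
lengths six and seven appear in \cite{YG}, and variants for arithmetic
progressions in \cite{TU}.

Less is known about higher powers. Ska\l{}ba \cite{Skalba} obtained powers from
blocks of a given length when the number of blocks is left free, and Yudin
\cite[Appendix~A]{Yudin} obtained powers from boundedly many factorials. We
are not aware of an earlier infinite family of cubes, or of higher powers,
formed from a fixed number of long blocks of prescribed lengths. This paper
constructs such families for all exponents and all lengths.

To state the problem, put
\begin{align*}
 f_\ell(x):=x(x+1)\cdots(x+\ell-1)\qquad(\ell\in\N).
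\end{align*}
Given $k\geq2$ and $b,\ell_1,\ldots,\ell_r\in\N$, we consider the equation
\begin{align}\label{eq:main}
 f_{\ell_1}(x_1)\cdots f_{\ell_r}(x_r)=by^k.
\end{align}
We take $b$ to be \textit{$k$-free}, that is, not divisible by the $k$-th
power of a prime. These integers represent all classes of positive rationals
modulo $k$-th powers.

\begin{definition}[Disjoint solution]
A solution $(x_1,\ldots,x_r,y)\in\N^{r+1}$ of \eqref{eq:main} is
\textit{disjoint} if the blocks $\{x_i,\ldots,x_i+\ell_i-1\}$ for
$1\leq i\leq r$ are pairwise disjoint.
\end{definition}

With enough blocks, finiteness fails for every exponent, every coefficient
and every pattern of lengths.

\begin{theorem}\label{thm:integer}
Let $k,L\geq2$, and let $b\in\N$ be $k$-free. There exists $r_0=r_0(k,L,b)$
such that, for every $r\geq r_0$ and all $1\leq\ell_1,\ldots,\ell_r\leq L$,
the equation \eqref{eq:main} has infinitely many disjoint solutions.
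\end{theorem}

The solutions come from polynomial identities. Let $\cP$ denote the set of
non-constant polynomials in $\Z[t]$ with positive leading coefficient.

\begin{definition}[Separated polynomials]
A list of polynomials in $\cP$ is \textit{separated} if their leading terms
are pairwise distinct. A \textit{polynomial solution} of \eqref{eq:main}
consists of separated polynomials $x_1,\ldots,x_r\in\cP$ and a polynomial
$y\in\Z[t]$ which satisfy the equation identically.
\end{definition}

A polynomial solution gives a disjoint solution at every large integer $t$,
after changing the sign of $y$ if necessary. Moreover, the blocks and the gaps
between them all tend to infinity with $t$. The next theorem decides when such
a family exists, and its bound on the number of blocks does not depend on $b$.

\begin{theorem}\label{thm:poly}
There is an absolute constant $C>0$ with the following property. Let
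$k,L\geq2$, let $b\in\N$ be $k$-free, and suppose that
\begin{align*}
 r\geq(kL)^{C\log\log(kL)},\qquad 1\leq\ell_1,\ldots,\ell_r\leq L.
\end{align*}
Then \eqref{eq:main} has a polynomial solution if and only if $b$ is a $g$-th
power, where $g:=\gcd(k,\ell_1,\ldots,\ell_r)$.
\end{theorem}

The condition always holds for $b=1$. For equal lengths, we obtain the
following statement, whose case $k=2$ is the one conjectured by Ulas.

\begin{corollary}\label{cor:equal}
Let $k,\ell\geq2$ and $r\geq(k\ell)^{C\log\log(k\ell)}$. Then infinitely many
$k$-th powers are products of exactly $r$ disjoint blocks of $\ell$
consecutive positive integers.
\end{corollary}

The construction is not tied to consecutive integers. It applies to arithmetic
progressions with a fixed difference, and more generally to any finite
pattern.

\begin{definition}[$k$-admissible polynomial]
A non-constant monic polynomial $F\in\Z[x]$ is \textit{$k$-admissible} if all
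its roots are integers and no prime factor of $k$ divides all their
multiplicities.
\end{definition}

\begin{theorem}\label{thm:split}
Let $k\geq2$, and let $\cF$ be a finite set of $k$-admissible polynomials.
There exists $r_0=r_0(k,\cF)$ such that, for every $r\geq r_0$, all
$F_1,\ldots,F_r\in\cF$ and every $k$-free $b\in\N$, the equation
\begin{align}\label{eq:split}
 F_1(x_1)\cdots F_r(x_r)=by^k
\end{align}
has a solution with separated $x_1,\ldots,x_r\in\cP$ and $y\in\Z[t]$ if and
only if $b$ is a $g$-th power, where $g:=\gcd(k,\deg F_1,\ldots,\deg F_r)$.
\end{theorem}

Introducing signs gives exact relations between blocks, with no power left
over.

\begin{theorem}\label{thm:products}
Let $\ell\in\N$, $r\geq3\cdot4^\ell$ and $b\in\Q_{>0}$. There exist separated
polynomials $x_1,\ldots,x_{2r}\in\cP$ with
\begin{align*}
 f_\ell(x_1)\cdots f_\ell(x_r)=b\,f_\ell(x_{r+1})\cdots f_\ell(x_{2r})
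\end{align*}
if and only if $b$ is the $\ell$-th power of a rational number.
\end{theorem}

The proofs start from the observation that a fraction $n=(X+\tau)/p$ satisfies
\begin{align*}
 n+h=\frac{X+\tau+hp}{p}.
\end{align*}
For fixed $X$ and $h$, the numerator depends only on which line
$\tau+hp=\mathrm{const}$ contains the point $(\tau,p)$. If a finite set of
points meets every such line in a multiple of $k$ points, then the numerators
multiply to a $k$-th power. Sets with vanishing line sums are known in
discrete tomography as \textit{switching components} (see \cite{MPS}), and Im
and Larsen \cite{IL} used related configurations of fractions to find points
on split hyperelliptic curves.

Our difficulty is that all the fractions must be integers. We choose the set
so that no denominator is repeated, make the denominators prime by the
Green--Tao theorem \cite{GT}, and apply the Chinese remainder theorem. The
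arithmetic Kakeya sets of Green and Ruzsa \cite{GR} keep the number of points
small. To reach the coefficients $b$ excluded by Theorem~\ref{thm:poly}, we
use Elliott's duality between product representations and completely
multiplicative functions \cite{Elliott}, together with a theorem of Elliott
and Kish \cite{EK}.

\medskip
\noindent\textit{Notation.}
Constants implied by $\ll$ are absolute. For $U,V\in\Q(t)^\times$, we write
$U\sim V$ if $U/V$ is a $k$-th power in $\Q(t)^\times$. This relation is
preserved when $t$ is replaced by a non-constant polynomial. A
\textit{substitution} of \textit{modulus} $Q\in\N$ is a polynomial
$\phi(t)=Qt+a$ with an integer $a\geq0$. Substitutions are closed under
composition, and their moduli multiply. Composing with a substitution
preserves $\cP$ and preserves distinctness of leading terms. For
$\cU\subseteq\cP$, we put $\cU\circ\phi:=\{u\circ\phi:u\in\cU\}$. A list of
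polynomials is \textit{fresh over $\cU$} if it is separated and none of its
members has the same leading term as a member of $\cU$.

\section{Proof of Theorems~\ref{thm:poly} and \ref{thm:split}}

Both theorems follow from one proposition. It completes an arbitrary list of
polynomials to a $k$-th power at $L$ consecutive shifts simultaneously, using
only fresh polynomials.

\begin{proposition}\label{prop:complete}
Let $k,L\geq2$. There exists a positive multiple $N$ of $k$, satisfying
\begin{align}\label{eq:N}
 \log N\ll\log(kL)\log\log(kL),
\end{align}
with the following property. Let $u_1,\ldots,u_m\in\cP$, with repetitions
allowed, let $\cU\subseteq\cP$ be finite, and let $E\in\N$. Then there exist a
substitution $\phi$ of modulus coprime to $E$ and polynomials
$v_1,\ldots,v_{m(N-1)}\in\cP$, fresh over $\cU\circ\phi$, such that
\begin{align}\label{eq:complete}
 \prod_{j=1}^m(u_j\circ\phi+h)\prod_{i=1}^{m(N-1)}(v_i+h)\sim1
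 \qquad(h=0,1,\ldots,L-1).
\end{align}
\end{proposition}

The proposition allows us to work with overlapping and repeated blocks, and to
separate them afterwards. With overlaps permitted, a single ratio of
consecutive integers is easy to isolate.

\begin{lemma}\label{lem:step}
Let $F$ be $k$-admissible. There exist $A\in\N$, a positive multiple $B$ of
$k$, and integers $c_1,\ldots,c_B$ such that
\begin{align*}
 \prod_{i=1}^BF(At+c_i)\sim\frac{t+1}{t}.
\end{align*}
If $F=f_\ell$, then we may take $A=\ell$ and $B=k$.
\end{lemma}

\begin{proof}
For $F=f_\ell$, take $(c_1,\ldots,c_k)=(1,0,\ldots,0)$ and use the identity
\begin{align}\label{eq:step}
 \frac{f_\ell(\ell t+1)}{f_\ell(\ell t)}=\frac{t+1}{t}.
\end{align}
In general, write $F(x)=\prod_h(x+h)^{e_h}$, and put
\begin{align*}
 G(z):=\sum_he_hz^h,\qquad
 R:=(\Z/k\Z)[z,z^{-1}]\big/\bigl((z-1)G(z)\bigr).
\end{align*}
For each prime $p\mid k$, admissibility shows that $G$ is non-zero modulo $p$,
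so that $R/pR$ is finite. Since $kR=0$, the additive group of $R$ has a finite
filtration whose successive quotients are images of these groups. Hence $R$ is
finite, and the unit $z$ satisfies $z^A=1$ in $R$ for some $A\in\N$. This
means that
\begin{align*}
 z^A-1\equiv G(z)\sum_{c\in\Z}m_cz^c\pmod k,
\end{align*}
where the sum is finite and is divisible by $z-1$ modulo $k$. We may take
$0\leq m_c<k$, and then $B:=\sum_cm_c$ is a positive multiple of $k$. The
exponent of $t+j$ in $\prod_cF(t+c)^{m_c}$ is the coefficient of $z^j$ on the
right-hand side. Therefore $\prod_cF(t+c)^{m_c}\sim(t+A)/t$, and it remains to
replace $t$ by $At$.
\end{proof}

We deduce the two theorems before proving the proposition.

\begin{proof}[Proof of Theorems~\ref{thm:poly} and \ref{thm:split}]
Suppose that \eqref{eq:split} holds with $x_i\in\cP$. If $\lambda_i$ and
$\lambda$ are the leading coefficients of $x_i$ and $y$, then
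\begin{align*}
 b=|\lambda|^{-k}\prod_{i=1}^r\lambda_i^{\deg F_i}.
\end{align*}
Thus $b$ is the $g$-th power of a rational number, and hence of an integer.

Conversely, let $b=\beta^g$ with $\beta\in\N$. Adding a constant to $x_i$ does
not change its leading term. After translating the members of $\cF$, we may
therefore assume that all their roots lie in $\{0,-1,\ldots,-(L-1)\}$ for some
$L\geq2$. Let $d$ be the largest degree in $\cF$, let $B$ be the largest of
the numbers that Lemma~\ref{lem:step} supplies for members of $\cF$, and let
$N$ be as in Proposition~\ref{prop:complete}. We shall construct a solution
whenever
\begin{align}\label{eq:r}
 r\geq3|\cF|^2dLBN^2.
\end{align}
For $\cF=\{f_1,\ldots,f_L\}$, the right-hand side is $3kL^4N^2$. In view of
\eqref{eq:N}, this proves Theorem~\ref{thm:poly} as well.

Call $F_i$ the \textit{type} of the index $i$. For each type that occurs,
select between $1$ and $N$ of its indices, so that the number of its
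unselected indices is divisible by $N$. Let $I$ be the set of selected
indices. Then $|I|\leq|\cF|N$, and $g$ is the greatest common divisor of $k$
and the degrees $\deg F_i$ for $i\in I$. Choose integers $\alpha_i\geq0$ with
$\sum_{i\in I}\alpha_i\deg F_i\equiv g\pmod k$, and put
\begin{align*}
 x_i:=\beta^{\alpha_i}t^{ki}\qquad(i\in I).
\end{align*}
These polynomials have distinct degrees and satisfy
$\prod_{i\in I}x_i^{\deg F_i}\sim b$.

Let $F$ be a most frequent type. The telescoping identity
\begin{align}\label{eq:telescope}
 x+h=x\prod_{j=0}^{h-1}\frac{x+j+1}{x+j}
\end{align}
expresses $F_i(x_i)/x_i^{\deg F_i}$ as a product of at most $dL$ ratios
$(u+1)/u$ with $u\in\cP$. Applying Lemma~\ref{lem:step} for $F$ to each
ratio, we obtain
\begin{align*}
 \prod_{i\in I}F_i(x_i)\sim b\prod_{j=1}^mF(u_j)
\end{align*}
for some $u_j\in\cP$, where $k\mid m$ and $m\leq|I|dLB$. Appending $k$ copies
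of $t$ to the list $(u_j)$ preserves this relation. Since $k\mid N$, we may
thus assume that $m$ is a positive multiple of $N$ with $m\leq|I|dLB+N$.

Apply Proposition~\ref{prop:complete} to this list, with
$\cU=\{x_i:i\in I\}$ and $E=1$. As $F$ is a product of factors $x+h$ with
$0\leq h<L$, the relations \eqref{eq:complete} give
\begin{align}\label{eq:partial}
 \prod_{i\in I}F_i(x_i\circ\phi)\prod_{j=1}^{m(N-1)}F(v_j)\sim b,
\end{align}
and all the arguments here are separated. By \eqref{eq:r}, the number of
unselected indices of type $F$ is at least
\begin{align*}
 \frac r{|\cF|}-N\geq|\cF|dLBN^2+N^2\geq m(N-1).
\end{align*}
Assign the polynomials $v_j$ to $m(N-1)$ of these indices.

For every type, the number of indices still unassigned is a multiple of $N$.
We fill them in batches of $N$ indices of a common type $F'$. Let $u$ be a
power of $t$ whose degree exceeds all degrees used so far. Apply the
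proposition to the one-term list $u$, with $\cU$ consisting of $u$ and all the
assigned polynomials. We obtain a new substitution $\phi'$ and $N$ polynomials
$u\circ\phi',v'_1,\ldots,v'_{N-1}$ whose values under $F'$ multiply to a
$k$-th power. Assign these to the batch, and compose the earlier polynomials
with $\phi'$. The list remains separated, and the product in
\eqref{eq:partial}, extended by the new factors, remains equivalent to $b$.

When all indices have been filled, the equation \eqref{eq:split} holds with
$y\in\Q(t)$. Since $y^k$ is a polynomial, so is $y$. Since $b$ is $k$-free,
Gauss's lemma shows that $y\in\Z[t]$.
\end{proof}

The proof of the proposition has a combinatorial part and an arithmetic part.
The first concerns the following planar configurations.

\begin{definition}[Switching set]
A finite set $S\subseteq\Z^2$ is a \textit{$(k,L)$-switching set} if it
contains the origin, its points have pairwise distinct second coordinates,
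and
\begin{align}\label{eq:switch}
 |\{(\sigma,z)\in S:\sigma+hz=c\}|\equiv0\pmod k
\end{align}
for all integers $0\leq h<L$ and $c$.
\end{definition}

A first example is the grid
\begin{align}\label{eq:grid}
 \left\{\sum_{h=0}^{L-1}\nu_hk^h(-h,1):
 \nu_0,\ldots,\nu_{L-1}\in\{0,\ldots,k-1\}\right\}.
\end{align}
Indeed, the second coordinate has the digits $\nu_h$ in base $k$, while
$\sigma+hz$ does not depend on $\nu_h$. This grid has $k^L$ points. The next
lemma gives a much smaller set by extracting a zero-sum subset from the
quadratic residue construction of Green and Ruzsa \cite{GR}.

\begin{lemma}\label{lem:kakeya}
For $k,L\geq2$, there exists a $(k,L)$-switching set $S$ with
\begin{align*}
 \log|S|\ll\log(kL)\log\log(kL).
\end{align*}
\end{lemma}

\begin{proof}
Let $\omega$ be the least integer with $(3/2)^\omega\geq k^2L^2$, and let $q$
be the product of the first $\omega$ odd primes. Chebyshev's estimates give
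\begin{align*}
 \log q\ll\omega\log\omega\ll\log(kL)\log\log(kL).
\end{align*}
For each integer $0\leq z<q$, let $\sigma(z)$ be the least non-negative
residue of $z^2$ modulo $q$.

Fix $0\leq h<L$. Modulo an odd prime $p$, the polynomial $z^2+hz$ takes
$(p+1)/2\leq2p/3$ values. Hence the integers $\sigma(z)+hz$ occupy at most
$(2/3)^\omega q$ residue classes modulo $q$. They also lie in $[0,Lq)$. It
follows that the set
\begin{align*}
 \Lambda:=\{(h,\sigma(z)+hz):0\leq h<L,\ 0\leq z<q\}
\end{align*}
satisfies $|\Lambda|\leq L^2(2/3)^\omega q\leq q/k^2$.

Associate to each $z$ the vector in $(\Z/k\Z)^\Lambda$ which is the indicator
of the $L$ pairs $(h,\sigma(z)+hz)$. By a theorem of van Emde Boas and
Kruyswijk (see \cite[Theorem~1.1]{AGP}), every sequence of at least
$k(1+\log(|G|/k))$ elements in a finite abelian group $G$ of exponent $k$ has
a non-empty subsequence with sum zero. This applies to our $q$ vectors,
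because
\begin{align*}
 k\bigl(1+(|\Lambda|-1)\log k\bigr)\leq k^2|\Lambda|\leq q.
\end{align*}
The points $(\sigma(z),z)$ indexed by such a subsequence satisfy
\eqref{eq:switch} and have distinct second coordinates. Both properties are
invariant under translation, so we may move one of the points to the origin.
\end{proof}

The arithmetic part realizes a planar configuration by integer polynomials,
with a prescribed polynomial at the origin.

\begin{lemma}\label{lem:realize}
Let $S\subseteq\Z^2$ be a finite set with at least two points, which contains
the origin $0$ and has pairwise distinct second coordinates. Let
$\cU\subseteq\cP$ be finite, let $u\in\cU$, and let $k,E\in\N$. There exist a
substitution $\phi$ of modulus coprime to $E$, integers $w,M\in\N$, primes
$p_s$, and polynomials $X_j,n_{s,j}\in\cP$, indexed by $s\in S$ and
$0\leq j<k$, with the following properties.
\begin{enumerate}[\normalfont(i)]
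\item We have $n_{0,0}=u\circ\phi$.
\item The polynomials $n_{s,j}$ with $(s,j)\neq(0,0)$ are fresh over
$\cU\circ\phi$.
\item For $s=(\sigma,z)\in S$, $0\leq j<k$ and $h\in\Z$, we have
\begin{align}\label{eq:numerator}
 n_{s,j}+h=\frac{X_j+hw+(\sigma+hz)M}{p_s}.
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda t^d$ be the leading term of $u$. For
$s=(\sigma,z)\in S\setminus\{0\}$, we have $z\neq0$, and so the polynomial
$zu-\sigma$ is non-constant. Let $\mathcal Q$ be the set of primes
$p\nmid E\lambda$ modulo which every one of these polynomials has a root. With
finitely many exceptions, it contains the primes that split completely in the
splitting field of their product. By the Chebotarev density theorem, it has
positive relative density in the primes.

The Green--Tao theorem \cite[Theorem~1.2]{GT} states that a set of primes of
positive relative upper density contains arbitrarily long arithmetic
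progressions. Take a sufficiently long progression of odd length in
$\mathcal Q$, with middle term $w$ and common difference $M\geq1$. Then
\begin{align*}
 p_s:=w+zM\qquad(s=(\sigma,z)\in S)
\end{align*}
are distinct primes in $\mathcal Q$, and $p_0=w$. By the Chinese remainder
theorem, there is an integer $a\geq0$ such that
\begin{align*}
 zu(a)\equiv\sigma\pmod{p_s}\qquad(s=(\sigma,z)\in S\setminus\{0\}).
\end{align*}
Put $Q:=\prod_{s\neq0}p_s$ and $\phi(t):=Qt+a$. Let $D$ be the largest degree
in $\cU$, and define
\begin{gather*}
 X_0:=w\,(u\circ\phi),\qquad X_j:=X_0+wQt^{D+j}\quad(1\leq j<k),\\
 n_{s,j}:=\frac{X_j+\sigma M}{p_s}\qquad(s=(\sigma,z)\in S,\ 0\leq j<k).
\end{gather*}
Properties (i) and (iii) follow directly from these definitions.

We next check integrality. Every coefficient of $X_j$ is divisible by $p_0=w$.
For $s\neq0$, we have $p_s\mid Q$ and $w\equiv-zM\pmod{p_s}$, and hence
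\begin{align*}
 X_j+\sigma M\equiv wu(a)+\sigma M\equiv-M\bigl(zu(a)-\sigma\bigr)\equiv0
 \pmod{p_s\Z[t]}.
\end{align*}
Thus $n_{s,j}\in\cP$ for all $s$ and $j$.

It remains to prove (ii). The leading term of $n_{s,0}$ is
$(w\lambda/p_s)Q^dt^d$, and for $j\geq1$ that of $n_{s,j}$ is
$(wQ/p_s)t^{D+j}$. These are pairwise distinct, and those with $j\geq1$ have
larger degree than any member of $\cU\circ\phi$. Suppose that $s\neq0$ and
that $n_{s,0}$ has the same leading term as $u'\circ\phi$, where $u'\in\cU$
has leading coefficient $\lambda'$. Then $w\lambda=p_s\lambda'$, which is
impossible because $p_s\neq w$ and $p_s\nmid\lambda$.
\end{proof}

The switching property takes care of the numerators in \eqref{eq:numerator},
and the $k$ values of $j$ take care of the denominators.

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
Let $S$ be given by Lemma~\ref{lem:kakeya}, and put $N:=k|S|$. Then
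\eqref{eq:N} holds, and $|S|\geq k\geq2$ by \eqref{eq:switch}.

Suppose first that $m=1$. Apply Lemma~\ref{lem:realize} to $u_1$ and
$\cU\cup\{u_1\}$. For $0\leq h<L$, let $\mu_h(c)$ denote the left-hand side of
\eqref{eq:switch}. By \eqref{eq:numerator}, we have
\begin{align*}
 \prod_{j=0}^{k-1}\prod_{s\in S}(n_{s,j}+h)
 =\prod_{s\in S}p_s^{-k}\prod_{j=0}^{k-1}\prod_{c\in\Z}
   (X_j+hw+cM)^{\mu_h(c)}.
\end{align*}
Every exponent on the right is divisible by $k$. Hence the $N-1$ polynomials
$n_{s,j}$ with $(s,j)\neq(0,0)$ have the required properties.

For general $m$, we treat $u_1,\ldots,u_m$ in turn. At each stage, we adjoin
to $\cU$ the polynomials constructed earlier, apply the case $m=1$, and
compose all the old polynomials, including the $u_j$, with the new
substitution. This preserves freshness and the relations already obtained. The
product of the $m$ relations is \eqref{eq:complete}, where $\phi$ is the
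composite of the $m$ substitutions.
\end{proof}

\section{Proof of Theorem~\ref{thm:integer}}

By Theorem~\ref{thm:poly}, a polynomial identity cannot produce every
coefficient $b$. We instead absorb $b$ into finitely many fixed blocks. For
given $k$ and $\ell$, we say that a finite family of pairwise disjoint blocks
of $\ell$ consecutive positive integers \textit{represents} $b\in\Q_{>0}$ if
the product of all its elements is $b$ times the $k$-th power of a positive
rational. The empty family is allowed.

\begin{proposition}\label{prop:represent}
Let $k\geq2$ and $\ell\in\N$. Every positive rational is represented by a
finite family of disjoint blocks of length $\ell$.
\end{proposition}

Theorem~\ref{thm:integer} follows quickly. For each $\ell\leq L$, fix a family
of $R_\ell$ blocks of length $\ell$ which represents $b$, and suppose that
\begin{align*}
 r\geq L\max_{\ell\leq L}R_\ell+(kL)^{C\log\log(kL)}.
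\end{align*}
Some length $\ell$ occurs at least $R_\ell$ times among
$\ell_1,\ldots,\ell_r$. Assign the corresponding fixed family to $R_\ell$ of
these indices, and apply Theorem~\ref{thm:poly}, with coefficient $1$, to the
remaining indices. For large $t$, the moving blocks are disjoint from each
other and from the fixed ones. This gives infinitely many solutions of
\eqref{eq:main} with $y\in\Q_{>0}$, and $y$ is an integer because $b$ is
$k$-free.

Towards the proposition, we first represent all products of ratios of
consecutive integers taken from a suitable arithmetic progression.

\begin{lemma}\label{lem:progression}
Let $k\geq2$ and $\ell,E\in\N$. There exist $Q\in\N$ coprime to $E$ and an
integer $a\geq0$ with the following property. For $m\in\N$, let $\Gamma(m)$ be
the subgroup of $\Q_{>0}$ generated by the $k$-th powers and the ratios
\begin{align*}
 \rho(n):=\frac{Qn+a+1}{Qn+a}\qquad(n\geq m).
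\end{align*}
For every $T\geq1$ and every sufficiently large $m$, each element of
$\Gamma(m)$ is represented by disjoint blocks of length $\ell$ contained in
$(T,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:step}, we have
$f_\ell(\ell t)f_\ell(\ell t+1)^{k-1}\sim t/(t+1)$. Apply
Proposition~\ref{prop:complete}, with $L=\max\{\ell,2\}$, to the list formed
by $\ell t$ and $k-1$ copies of $\ell t+1$. Do this $k-1$ times in succession,
each time composing the list and the earlier output with the substitutions
obtained so far, and taking $\cU$ to be the earlier output. We obtain a
substitution $\phi$ of modulus coprime to $E$ and lists
$\cV_1,\ldots,\cV_{k-1}$, whose concatenation $\cV$ is separated, such that
\begin{align}\label{eq:families}
 \prod_{v\in\cV_i}f_\ell(v)\sim\frac{\phi+1}{\phi}\qquad(1\leq i<k).
\end{align}

Choose $t_0\in\N$ such that $|v(t_0)-v'(t_0)|\geq\ell$ for all distinct
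$v,v'\in\cV$. Then choose a prime $p\nmid E$ with
\begin{align*}
 p>\ell+\max_{v,v'\in\cV}|v(t_0)-v'(t_0)|,
\end{align*}
and define $Q$ and $a$ by $Qt+a:=\phi(pt+t_0)$. We claim that, for large $m$,
the blocks of length $\ell$ starting at the integers
\begin{align*}
 v(pn+t_0)\qquad(v\in\cV,\ n\geq m)
\end{align*}
are pairwise disjoint. Indeed, two starting points arising from distinct
$v,v'$ have difference congruent to $v(t_0)-v'(t_0)$ modulo $p$, and so they
differ by at least $\ell$. Two starting points arising from the same $v$ are
congruent modulo $p$, and they are distinct because $v$ is eventually strictly
increasing. For large $m$, all these blocks also lie in $(T,\infty)$, and the
identities \eqref{eq:families} can be evaluated at $pn+t_0$ for every
$n\geq m$.

Up to a $k$-th power, an element of $\Gamma(m)$ is a finite product
$\prod_{n\geq m}\rho(n)^{e_n}$ with $0\leq e_n<k$. By \eqref{eq:families}, it
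is represented by the blocks starting at $v(pn+t_0)$, where $n\geq m$ and $v$
runs over the lists $\cV_i$ with $1\leq i\leq e_n$.
\end{proof}

The characters of the discrete group $\Q_{>0}$ are the extensions of the
completely multiplicative functions of modulus one on $\N$. Those which are
trivial on $\Gamma(m)$ are described by the following result.

\begin{lemma}[Elliott--Kish]\label{lem:EK}
Let $Q\in\N$, and let $a\geq0$ be an integer. There is a modulus $\delta$,
whose prime factors are those of $6Q$, with the following property. If $\chi$
is a character of $\Q_{>0}$ such that $\chi(Qn+a+1)=\chi(Qn+a)$ for all
sufficiently large $n$, then $\chi$ agrees with a Dirichlet character modulo
$\delta$ on the positive integers coprime to $6Q$.
\end{lemma}

\begin{proof}
This is the description in \cite{EK} of the completely multiplicative
functions that are eventually constant on a ratio of two linear forms, applied
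to $(Qn+a+1)/(Qn+a)$.
\end{proof}

Two progressions with coprime moduli leave no room for a non-trivial
character.

\begin{proof}[Proof of Proposition~\ref{prop:represent}]
Apply Lemma~\ref{lem:progression} with $E=6$ to obtain $Q_1,a_1$ and groups
$\Gamma_1(m)$. Apply it again with $E=6Q_1$ to obtain $Q_2,a_2$ and groups
$\Gamma_2(m)$.

A character trivial on $\Gamma_i(m)$ takes values in the $k$-th roots of
unity. By Lemma~\ref{lem:EK}, it is determined by a Dirichlet character to a
fixed modulus and by its values at the primes dividing $6Q_i$. The
annihilators of the groups $\Gamma_i(m)$ therefore form an increasing sequence
of subsets of a fixed finite set, and this sequence is eventually constant. A
subgroup of a discrete abelian group is determined by its annihilator. Hence
$\Gamma_i(m)$ equals a fixed group $\Gamma_i$ for all large $m$.

We claim that $\Gamma_1\Gamma_2=\Q_{>0}$. Let $\chi$ be a character trivial on
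both groups. The two Dirichlet characters supplied by Lemma~\ref{lem:EK} agree
on the integers coprime to $6Q_1Q_2$, so they are induced by the same
primitive character $\psi$. Its conductor divides both moduli, and hence
divides $6^e$ for some $e\in\N$. Every prime $p\geq5$ is coprime to $6Q_1$ or
to $6Q_2$. It follows that
\begin{align}\label{eq:psi}
 \chi(n)=\psi(n)\qquad\text{whenever }\gcd(n,6)=1.
\end{align}

Let $n\in\N$, and write $6^en=2^\alpha3^\beta n'$ with $\gcd(n',6)=1$. Since
$\gcd(Q_1,6)=1$, there are arbitrarily large integers $j$ with
\begin{align*}
 j\equiv a_1\pmod{Q_1},\qquad j\equiv6^en\pmod{2^\alpha3^\beta6^e}.
\end{align*}
The first congruence gives $\chi(j)=\chi(j+1)$. The second shows that
$j+1\equiv1\pmod{6^e}$, and that $j=2^\alpha3^\beta j'$ with
$j'\equiv n'\pmod{6^e}$. By \eqref{eq:psi}, we conclude that
\begin{align*}
 \chi(6^en)=\chi(j)=\chi(j+1)=1.
\end{align*}
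Dividing by the case $n=1$ shows that $\chi$ is trivial, which proves the
claim.

Given $b\in\Q_{>0}$, write $b=b_1b_2$ with $b_i\in\Gamma_i$. By
Lemma~\ref{lem:progression}, some family of disjoint blocks represents $b_1$.
Let $T$ exceed all its elements. Since $b_2\in\Gamma_2(m)$ for every large
$m$, the same lemma represents $b_2$ by disjoint blocks in $(T,\infty)$. The
union of the two families represents $b$.
\end{proof}

\section{Proof of Theorem~\ref{thm:products}}

Throughout this section, we write $f:=f_\ell$ and $K:=2^\ell$. The following
signed form of Proposition~\ref{prop:complete} replaces a single block by
fresh blocks.

\begin{lemma}\label{lem:signed}
Let $\cU\subseteq\cP$ be finite, and let $u\in\cU$. There exist a substitution
$\phi$ and polynomials $v_1,\ldots,v_{2K-1}\in\cP$, fresh over
$\cU\circ\phi$, such that
\begin{align*}
 f(u\circ\phi)=\frac{f(v_1)\cdots f(v_K)}{f(v_{K+1})\cdots f(v_{2K-1})}.
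\end{align*}
\end{lemma}

\begin{proof}
Let $S$ be the grid \eqref{eq:grid} with $k=2$ and $L=\ell$. Give the point
$s$ with digits $\nu_0,\ldots,\nu_{\ell-1}$ the sign
$\varepsilon_s:=(-1)^{\nu_0+\cdots+\nu_{\ell-1}}$, and apply
Lemma~\ref{lem:realize} with $k=2$. Changing the digit $\nu_h$ reverses the
sign and preserves $\sigma+hz$. The numerators in \eqref{eq:numerator}
therefore cancel in pairs for each $0\leq h<\ell$, and we obtain
\begin{align*}
 \prod_{s\in S}f(n_{s,0})^{\varepsilon_s}
 =\prod_{s\in S}p_s^{-\ell\varepsilon_s}
 =\prod_{s\in S}f(n_{s,1})^{\varepsilon_s}.
\end{align*}
Each sign occurs $K/2$ times, and $\varepsilon_0=1$. Solving for $f(n_{0,0})$
gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Necessity follows by comparing leading coefficients. Conversely, let
$b=(p/q)^\ell$ with $p,q\in\N$. By \eqref{eq:telescope}, each of the quotients
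$f(pt)/(pt)^\ell$ and $f(qt)/(qt)^\ell$ is a product of $\binom\ell2$ ratios
$(u+1)/u$ with $u\in\cP$. By \eqref{eq:step}, each such ratio is a quotient of
two values of $f$. Hence there are polynomials $u_1,\ldots,u_{2m}\in\cP$, not
necessarily distinct, such that
\begin{align*}
 b=\frac{(pt)^\ell}{(qt)^\ell}
 =\frac{f(u_1)\cdots f(u_m)}{f(u_{m+1})\cdots f(u_{2m})},
 \qquad m:=\ell^2-\ell+1\leq K.
\end{align*}

Apply Lemma~\ref{lem:signed} to one factor, with $\cU$ the set of all current
arguments, and compose the whole identity with the resulting substitution.
This removes the chosen factor and increases the number of factors in both the
numerator and the denominator by $K-1$. After replacing the $2m$ original
factors in turn, we have an identity with separated arguments and with
$m(2K-1)\leq2K^2$ factors on each side.

Two further operations preserve separatedness. Replacing any one factor again
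adds $K-1$ factors to each side. Inserting $f(u)/f(u)$, where $u$ is a power
of $t$ of larger degree than all current arguments, and then replacing the
copy in the numerator adds $K$ factors to each side. Every integer which is at
least $(K-1)(K-2)$ is a non-negative integral combination of $K-1$ and $K$. We
can therefore reach every $r\geq3K^2$.
\end{proof}

\section{Limitations and future directions}

All our results require the number of blocks to be large in terms of their
lengths. They do not address the question of Erd\H{o}s
\cite[Problem~930]{Bloom} whether, for fixed $r$, a product of $r$ sufficiently
long disjoint blocks is never a perfect power. Nor do we determine the least
number of blocks in Corollary~\ref{cor:equal}. By \eqref{eq:r}, a
$(k,L)$-switching set of size $L^{O_k(1)}$ would give a polynomial bound in
$L$, but we do not know whether one exists.

The threshold in Theorem~\ref{thm:integer} depends on $b$, and our argument
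does not make it explicit. It would be interesting to know whether this
dependence can be removed. When $b$ is not a $g$-th power, our solutions keep
some blocks fixed, and one may also ask when all the blocks can tend to
infinity together.

Finally, the method needs the roots of the polynomials in
Theorem~\ref{thm:split} to be rational. For an irrational number $\theta$, a
line $\sigma+\theta z=c$ contains at most one point of $\Z^2$, so the
cancellation in \eqref{eq:numerator} is unavailable. Irreducible factors of
higher degree will require a different source of multiplicative relations.

\end{document}
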